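\documentclass[11pt]{article}
\usepackage{latexsym,amssymb}
\usepackage[centertags]{amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oW}{\overline{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\Large Strong Law of Large Numbers\\ for All Product-Critical Superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engl\"ander and Winter (2006) \cite{EW} studied the superdiffusion $X$
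associated with $Lu+\beta u-\alpha u^2$ on a domain $D\subseteq\R^d$. They
showed that its local mass, divided by its mean, converges in probability if the
generalized principal eigenvalue $\lambda_c$ of $L+\beta$ is positive,
$L+\beta-\lambda_c$ is product-critical with ground state $\phi_c$, and
$\alpha\phi_c$ is bounded. They conjectured that the convergence is almost sure.

We prove this conjecture, and we remove the bound on $\alpha\phi_c$. Branching
mechanisms with jumps are also covered. We give a necessary and sufficient
condition for the limit to be non-degenerate. We then show that
product-criticality cannot be weakened to criticality: for a generic recurrent
diffusion on the line and $\alpha=\beta=1$, the ratio does not converge even in
law.

The proof uses no spectral gap and no rate of ergodicity. It rests on a
Kesten--Stigum theorem for branching processes on a general type space, in which
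only the mean kernel is subject to a hypothesis.
\end{abstract}

\section{Introduction}
\subsection{Preparation}

We study the long-time behavior of a superdiffusion, a random cloud of mass that
diffuses in a domain $D\subseteq\R^d$ and branches in a spatially dependent way.
Let $\CM_f(D)$ be the space of finite measures on $D$. We use the notation
$\la\mu,f\ra:=\int f\,\dd\mu$ and $\|\mu\|:=\la\mu,1\ra$. The non-negative
continuous functions that are bounded, respectively compactly supported, form
the classes $C_b^+(D)$ and $C_c^+(D)$. H\"older conditions are always local.

The motion is generated by
\[
 L:=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla ,
\]
with $a_{i,j},b_i\in C^{1,\eta}(D)$ and $a(x)$ symmetric and positive definite.
The mass creation rate $\beta\in C^\eta(D)$ is bounded from above, and
$\{\CS_t\}$ is the semigroup of $L+\beta$ with killing on exit from $D$. The
nonlinear part of the branching mechanism is
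\[
 \psi(x,z):=\alpha(x)z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\Pi(x,\dd y).
\]
We allow either of two settings:
\begin{itemize}
\item[(Q)] $\Pi=0$, and $\alpha\in C^\eta(D)$ is positive, with arbitrary growth
(as in \cite{EP,EW});
\item[(J)] $\beta$, the Borel function $\alpha\ge0$, and
$\int(y\wedge y^2)\,\Pi(\cdot,\dd y)$ are bounded (as in \cite{EKW}).
\end{itemize}

\begin{definition}[Superdiffusion]
The superdiffusion $(X,\bP^\mu,\,\mu\in\CM_f(D))$ is the right-continuous
$\CM_f(D)$-valued Markov process with
\[
 \bE^\mu e^{-\la X_t,f\ra}=e^{-\la\mu,V_tf\ra},\qquad f\in C_b^+(D).
\]
In setting {\rm(J)}, $V_tf$ is the non-negative solution of
\begin{equation}\label{mild}
 V_tf+\int_0^t\CS_s\big[\psi(\cdot,V_{t-s}f)\big]\,\dd s=\CS_tf .
\end{equation}
In setting {\rm(Q)}, it is the minimal non-negative solution of
$u_t=Lu+\beta u-\alpha u^2$ with initial value $f$.
\end{definition}

The minimal solution is an increasing limit of solutions of Dirichlet problems
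on subdomains (\cite{EP}, Appendix A), so it too satisfies (\ref{mild}). By
monotone convergence both formulas extend to all continuous $f\ge0$.

We use two further standard facts (see \cite{Daw}, \cite{EP} and \cite{Li},
Chapters 1 and 2). The first is the moment formula
$\bE^\mu\la X_t,f\ra=\la\mu,\CS_tf\ra$. The second is the L\'evy--Khintchine
representation of the infinitely divisible random measure $X_t$: there are
kernels $\Gamma_t$ from $D$ to $D$ and $N_t$ from $D$ to
$\CM_f(D)\setminus\{0\}$ such that
\begin{equation}\label{LK}
 V_tf(x)=\Gamma_tf(x)+\int\big(1-e^{-\la Y,f\ra}\big)\,N_t(x,\dd Y).
\end{equation}

The {\it generalized principal eigenvalue} $\lambda_c$ is the infimum of those
$\lambda$ for which $(L+\beta-\lambda)u=0$ has a positive solution on $D$. The
operator $L+\beta-\lambda_c$ is {\it critical} if it has no Green's function. It
then has a positive harmonic function $\phi_c$, unique up to a factor, and its
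formal adjoint has one too, denoted $\tilde\phi_c$. The operator is
{\it product-critical} if moreover $\int\phi_c\tilde\phi_c\,\dd x<\infty$, and
we then normalize this integral to be $1$. Chapter 4 of Pinsky (1995)
\cite{Pin95} is the reference for these notions.

\subsection{Motivation}

In setting (Q), the process dies out locally exactly when $\lambda_c\le0$
(Pinsky (1996) \cite{Pin96}). Suppose that $\lambda_c>0$, that
$L+\beta-\lambda_c$ is product-critical and that $\alpha\phi_c$ is bounded. For
$0\not\equiv f\in C_c^+(D)$, the ratio
\begin{equation}\label{ratio}
 R_t:=\frac{\la X_t,f\ra}{\bE^\mu\la X_t,f\ra}
\end{equation}
was shown to converge in law by Engl\"ander and Turaev (2002) \cite{ET} for
$D=\R^d$, and in probability by Engl\"ander and Winter (2006) \cite{EW} for
every $D$. Conjecture 1 of \cite{EW} asserts almost sure convergence.

The strong laws proved since then in the product-critical regime require more.
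Chen, Ren and Wang (2008) \cite{CRW} and Chen, Ren, Song and Zhang (2015)
\cite{CRSZ} work under conditions that give a spectral gap. Liu, Ren and Song
(2013) \cite{LRS13} assume intrinsic ultracontractivity, and Palau and Yang
\cite{PY} assume uniform convergence of the normalized mean density. (Several of
these papers also allow motions with jumps.)

The closest result is due to Eckhoff, Kyprianou and Winkel (2015) \cite{EKW}.
They treat general domains, under moment conditions that include the boundedness
of $\alpha\phi_c$, but they {\it assume} a strong law along lattice times for the
skeleton of $X$. That assumption has been verified under extra conditions on the
spread of the particles and on the speed of mixing, following Engl\"ander,
Harris and Kyprianou (2010) \cite{EHK}. Chen, Ren and Yang (2019) \cite{CRY}
make an assumption of the same kind.

The same gap exists for discrete populations. The theorem of Asmussen and Hering
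(1976) \cite{AH} needs uniform convergence of the normalized mean semigroup.
Bansaye, Berah and Cloez (2025) \cite{BBC} replace this by a rate of convergence
in a weighted norm. For countably many types and a positive recurrent mean
matrix, Andr\'e and Duchamps (2025) \cite{AD} find the exact non-degeneracy
condition and prove convergence in probability. They obtain almost sure
convergence under an additional variance or entropy condition, and leave the
general case open.

We show that almost sure convergence needs none of these additional hypotheses.

One may hope to dispense with product-criticality as well. The ratio
(\ref{ratio}) does converge for supercritical super-Brownian motion and some
related models (Engl\"ander (2009) \cite{E09}), and the survey \cite{E07} asks
whether $\lambda_c>0$ always implies a Law of Large Numbers. We show that it
does not, even for critical operators in dimension one with constant branching
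coefficients.

\section{Main Results}

Except in Theorems \ref{generic} and \ref{chain} and their proofs, the following
is in force.

\begin{assumption}\label{ass}
We have $\lambda_c>0$, the operator $L+\beta-\lambda_c$ is product-critical, and
$\mu\in\CM_f(D)$ satisfies $0<\la\mu,\phi_c\ra<\infty$.
\end{assumption}

We use the $H$-transform of \cite{EW}. Put
\[
 H(x,t):=e^{-\lambda_ct}\phi_c(x),\qquad W_t:=H(\cdot,t)X_t,\qquad
 \oW_t:=\|W_t\| .
\]
The operators $P_tg:=e^{-\lambda_ct}\phi_c^{-1}\CS_t(\phi_cg)$ form the semigroup
of the diffusion $(\xi,\mathbb P^x)$ with generator
$L_0:=L+a\frac{\nabla\phi_c}{\phi_c}\cdot\nabla$. By product-criticality, $\xi$
is positive recurrent, with invariant law
$\pi(\dd x):=\phi_c\tilde\phi_c\,\dd x$ (\cite{Pin95}, Section 4.9).

The transition densities of $\xi$, and of $\xi$ killed on leaving a smooth
subdomain, are positive and continuous. Doob's theorem (see \cite{KS}) says that
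if a Markov kernel has an invariant law and mutually equivalent transition
measures, then its iterates converge to that law in total variation from every
point. Hence
\begin{equation}\label{doob}
 \lim_{t\to\infty}\|P_t(x,\cdot)-\pi\|_{\rm TV}=0,\qquad x\in D.
\end{equation}
With $\{\CF_t\}$ the filtration of $X$, the moment formula reads
\begin{equation}\label{mean}
 \bE^\mu\big[\la W_{t+s},g\ra\mid\CF_t\big]=\la W_t,P_sg\ra .
\end{equation}
In particular $\oW$ is a non-negative martingale. Let $\oW_\infty$ be its almost
sure limit as $t\to\infty$ through the rationals.

\subsection{Heuristics for the Strong Law}

Over a bounded stretch of time far in the future, $W$ almost follows the
deterministic flow of $P_t$. Mass in a compact set is therefore driven towards
$\pi$. The difficulty is to exclude rare times at which a fixed fraction of the
mass is far away, where (\ref{doob}) has not yet taken effect.

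Let $F_j(x)$ be the probability that the motion started at $x$ has not
regenerated after $j$ steps. Up to a term that is summable in $j$, the flow turns
$F_j$ into $F_{j+1}$. To control the distant mass, we must thus bound the
branching noise against all the $F_j$ at once. These functions {\it decrease} in
$j$. As in the Glivenko--Cantelli theorem, a few of them suffice to control the
rest, however slowly they tend to zero.

It remains to make the noise summable in time. The families met along a typical
line of descent have sizes that form a stationary sequence. By a zero--one law,
either these sizes are subexponential, or they exceed every exponential
infinitely often. In the first case, large families can be removed at little
cost, and the remaining noise is exponentially small. In the second case,
$\oW_\infty=0$.

\subsection{Main theorems}

\begin{theorem}[Strong Law of Large Numbers]\label{SLLN}
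Under Assumption \ref{ass}, $\bP^\mu$-almost surely, $W_t\to\oW_\infty\,\pi$
weakly as $t\to\infty$. Consequently, outside a single null set,
\begin{equation}\label{scaled}
 \lim_{t\to\infty}e^{-\lambda_ct}\la X_t,f\ra
 =\oW_\infty\int_Df\tilde\phi_c\,\dd x
\end{equation}
for all Lebesgue-a.e.\ continuous Borel functions $f$ with $f/\phi_c$ bounded.
If also $f\ge0$ and $\int f\,\dd x>0$, then
\begin{equation}\label{LLN}
 \lim_{t\to\infty}\frac{\la X_t,f\ra}{\bE^\mu\la X_t,f\ra}
 =\frac{\oW_\infty}{\la\mu,\phi_c\ra}\qquad\bP^\mu\mbox{-almost surely.}
\end{equation}
\end{theorem}

To decide when the limit is non-trivial, put $k(x,z):=\psi(x,z)/z$, with
$k(x,0):=0$, and
\[
 I:=\int_0^\infty k\big(\xi_s,H(\xi_s,s)\big)\,\dd s .
\]
In setting (Q) this is
$I=\int_0^\infty e^{-\lambda_cs}(\alpha\phi_c)(\xi_s)\,\dd s$.

\begin{theorem}[Non-degeneracy of the limit]\label{dich}
Exactly one of the following holds, simultaneously for all $x\in D$ and all
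$\mu$ as in Assumption \ref{ass}.
\begin{itemize}
\item[(i)] $\mathbb P^x(I<\infty)=1$. Then
$\bE^\mu\oW_\infty=\la\mu,\phi_c\ra$, and (\ref{scaled}) and (\ref{LLN}) also
hold in $L^1$. Almost surely on $\{\oW_\infty=0\}$, the unscaled mass $X_t(C)$
tends to $0$ for every compact $C\subset D$.
\item[(ii)] $\mathbb P^x(I=\infty)=1$. Then $\oW_\infty=0$, $\bP^\mu$-almost
surely.
\end{itemize}
\end{theorem}

\begin{remark}\rm
In setting (Q), a bounded $\alpha\phi_c$ gives
$I\le\|\alpha\phi_c\|_\infty/\lambda_c$, and (\ref{LLN}) is then Conjecture 1
of \cite{EW}. Case (i) also holds if
$\int\alpha\phi_c^2\tilde\phi_c\,\dd x<\infty$, or if
\[
 \int_0^\infty e^{-2\lambda_cs}\la\mu,\CS_s[\alpha\phi_c^2]\ra\,\dd s<\infty .
\]
Indeed, these conditions say that $I$ has finite mean when $\xi$ starts from
$\pi$, respectively from $\phi_c\mu$. The second confirms the suggestion made in
Remark 2 of \cite{EW}. For mechanisms with jumps, $L\log L$ criteria were
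obtained under uniform ergodicity hypotheses in \cite{LRS09,RSY}.
\end{remark}

\begin{example}[Both cases occur]\rm
Let $D=\R$, $L=\frac12\frac{\dd^2}{\dd x^2}-x\frac{\dd}{\dd x}$, $\beta=1$,
$\Pi=0$ and $\alpha(x)=\exp(e^{cx^2})$. Here $\lambda_c=1$, $\phi_c=1$, and
$\xi$ is an Ornstein--Uhlenbeck process. Almost surely,
$\limsup_{s\to\infty}\xi_s^2/\log s=1$ by the law of the iterated logarithm, and
the oscillation of $\xi$ on $[s,s+1/s]$ tends to $0$. So (i) holds for $c<1$ and
(ii) holds for $c>1$.
\end{example}

We turn to the role of product-criticality. Let $\mathcal E$ be the set of
positive $C^\infty$ functions on $\R$, with the topology of locally uniform
convergence of all derivatives. The logarithm identifies $\mathcal E$ with a
Fr\'echet space, so Baire's theorem applies. For $m\in\mathcal E$ let
\begin{equation}\label{Lm}
 D=\R,\qquad L=\frac1{2m(x)}\frac{\dd^2}{\dd x^2},\qquad\alpha=\beta=1,\qquad
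 \Pi=0,\qquad\mu=\delta_0 .
\end{equation}
The motion is recurrent. Hence $\lambda_c=1$, and $L+\beta-\lambda_c$ is critical
with $\phi_c=1$ and $\tilde\phi_c$ proportional to $m$. The martingale
$\oW_t=e^{-t}\|X_t\|$ converges in $L^2$ to a limit $\oW_\infty$ of mean one.
Thus all hypotheses of \cite{EW} hold, except possibly $\int m\,\dd x<\infty$.

\begin{theorem}[Criticality is not enough]\label{generic}
Fix $0\not\equiv f\in C_c^+(\R)$. For every $m$ in a dense $G_\delta$ subset of
$\mathcal E$, there are $t_n\to\infty$ and $t_n'\to\infty$ such that, in the
model (\ref{Lm}),
\[
 R_{t_n}\to0\ \mbox{ in probability},\qquad
 R_{t_n'}\to\oW_\infty\ \mbox{ in }L^2 .
\]
In particular, $R_t$ does not converge in law.
\end{theorem}

\subsection{A Strong Law for branching chains}

Theorems \ref{SLLN} and \ref{dich} will be deduced from a result in discrete
time. Let $E$ be a Polish space, let $h:E\to(0,\infty)$ be Borel, and let
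$\Lambda>1$. Write $\CM_h$ for the set of measures $Y$ on $E$ with
$\la Y,h\ra<\infty$. Let $\Gamma$ be a kernel on $E$ and $N$ a kernel from $E$ to
$\CM_h$, and suppose that
\[
 Pg(x):=\frac1{\Lambda h(x)}\Big(\Gamma(hg)(x)+\int\la Y,hg\ra\,N(x,\dd Y)\Big)
\]
satisfies $P1=1$.

\begin{definition}[Branching chain]
A branching chain is an $\CM_h$-valued Markov chain with $Z_0=\mu$ and
\[
 Z_n=Z_{n-1}\Gamma+\sum_iY_i ,
\]
where, given the past, the {\rm clusters} $Y_i$ are generated in one of two ways.
\begin{itemize}
\item {\rm Poisson type:} $N(x,\{0\})=0$, and the $Y_i$ are the atoms of a
Poisson random measure with intensity $\int Z_{n-1}(\dd x)N(x,\cdot)$.
\item {\rm Particle type:} $\Gamma=0$, $Z_{n-1}=\sum_i\delta_{x_i}$ is a finite
or countable sum, each $N(x,\cdot)$ is a probability law on such sums, and the
$Y_i$ are independent with laws $N(x_i,\cdot)$.
\end{itemize}
\end{definition}

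For a branching chain we write $W_n:=\Lambda^{-n}hZ_n$ and $\nu:=h\mu$. The limit
of the martingale $\|W_n\|$ is again called $\oW_\infty$.

The {\it spine} is the Markov chain $(\zeta_n,U_n)$ on $E\times[0,\infty)$ whose
next step depends only on the current value of $\zeta$. Its law $\mathbb Q^x$,
for $\zeta_0=x$, is determined by
\begin{multline*}
 \Lambda h(x)\,\mathbb Q^x[G(\zeta_1,U_1)]=\int\Gamma(x,\dd y)\,h(y)G(y,0)\\
 +\int N(x,\dd Y)\int Y(\dd y)\,h(y)G(y,\la Y,h\ra).
\end{multline*}
So $\zeta$ has transition kernel $P$, and $U_n$ is the size of the cluster that
contains $\zeta_n$. This is the size-biased line of descent of Lyons, Pemantle
and Peres (1995) \cite{LPP}; see \cite{Ath,AD} for multitype versions.

\begin{theorem}[Kesten--Stigum theorem under ergodicity alone]\label{chain}
Suppose that $P$ has an invariant probability measure $\pi$ with
\begin{equation}\label{erg}
 \lim_{n\to\infty}\|P^n(x,\cdot)-\pi\|_{\rm TV}=0\qquad\mbox{for every }x\in E.
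\end{equation}
\begin{itemize}
\item[(a)] For each bounded Borel function $g$,
$\la W_n,g\ra\to\oW_\infty\la\pi,g\ra$ almost surely.
\item[(b)] The quantity $\ell:=\limsup_nn^{-1}\log^+U_n$ is $\mathbb Q^x$-almost
surely equal to a constant that does not depend on $x$, and this constant is $0$
or $\infty$.
\item[(c)] If $\ell=0$, then $\bE\oW_\infty=\la\mu,h\ra$. If $\ell=\infty$, then
$\oW_\infty=0$ almost surely.
\end{itemize}
\end{theorem}

\begin{remark}\rm
When $E$ is countable, (a) and Scheff\'e's lemma give almost sure convergence of
$W_n$ in total variation. This settles the case left open in \cite{AD}, where
the non-degeneracy dichotomy for countable $E$ is proved in another form. By the
Borel--Cantelli lemma, the classical $L\log L$ condition
$\mathbb Q^\pi[\log^+U_1]<\infty$ implies $\ell=0$.

We do not treat unbounded $g$, some of which are covered in \cite{BBC} under the
stronger hypotheses made there. Nor do we look for another normalization when
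$\oW_\infty=0$.
\end{remark}

\section{Proof of the results}

The proof of Theorem \ref{chain} combines four classical devices: Tanny's
zero--one law \cite{Tan}, the truncation of large families (compare \cite{AH}),
the Glivenko--Cantelli argument, and Nummelin's splitting of a Markov kernel
\cite{Num}. The key step is to apply the third device to the tail functions
produced by the fourth. This is done in Lemmas \ref{monotone} and \ref{pruned}.

\subsection{Proof of Theorem \ref{chain}}

\noindent{\bf The zero--one law.}
For $c\in[0,\infty)$, the function $x\mapsto\mathbb Q^x(\ell\le c)$ is bounded
and $P$-harmonic. It is constant by (\ref{erg}), and the constant is $0$ or $1$
by L\'evy's zero--one law. Hence $\ell$ is deterministic and independent of $x$.

The rest of (b) is Tanny's theorem, whose short proof we recall. Under
$\mathbb Q^\pi$ the sequence $(U_n)$ is stationary. If $\ell<c<\infty$, then
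\[
 v_n:=\sup_{j\ge0}\,(\log^+U_{n+j}-cj)
\]
is finite and stationary, and $c+v_n-v_{n+1}\ge0$. Birkhoff's theorem, applied to
these non-negative variables, shows that $v_n/n$ has an almost sure limit in
$[-\infty,c]$. By stationarity $v_n/n\to0$ in probability, so this limit is $0$.
Since $\log^+U_n\le v_n$, we get $\ell=0$. This proves (b).

\medskip\noindent{\bf Pruning.}
Given thresholds $b_n>0$, we construct a pair $(Z',Z'')$, with filtration
$\{\CG_n\}$, starting from $(\mu,0)$. At step $n$, let $Z'_{n-1}$ and $Z''_{n-1}$
reproduce independently. The measure $Z_n'$ consists of $Z'_{n-1}\Gamma$ and of
those clusters $Y$ of $Z'_{n-1}$ for which $\la Y,h\ra\le b_n$. All other
offspring form $Z_n''$. For both types of chain, $Z'+Z''$ has the law of $Z$, so
we may take $Z=Z'+Z''$. Define $W'$ and $W''$ by the same weighting as $W$.

Let $0\le g\le1$. By the definition of the spine,
\begin{equation}\label{pmean}
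\begin{aligned}
 \bE\big[\la W_n',g\ra\mid\CG_{n-1}\big]
 &=\int W'_{n-1}(\dd x)\,\mathbb Q^x[g(\zeta_1);U_1\le b_n]\\
 &\le\la W'_{n-1},Pg\ra .
\end{aligned}
\end{equation}
The variance of a Poisson sum, or of a sum of independent terms, is at most the
expected sum of the squares. Therefore
\begin{equation}\label{pvar}
\begin{aligned}
 \mathrm{Var}\big(\la W_n',g\ra\mid\CG_{n-1}\big)
 &\le\Lambda^{-2n}\int Z'_{n-1}(\dd x)\int_{\la Y,h\ra\le b_n}
   \la Y,h\ra^2\,N(x,\dd Y)\\
 &\le b_n\Lambda^{-n}\|W'_{n-1}\| .
\end{aligned}
\end{equation}
By (\ref{pmean}), $\|W_n'\|$ is a non-negative supermartingale, and we call its
limit $\oW'_\infty$. It follows that $\|W_n''\|=\|W_n\|-\|W_n'\|$ is a
submartingale. Iterating (\ref{pmean}) gives
\begin{equation}\label{pmass}
 \bE\|W_n'\|=\int\nu(\dd x)\,\mathbb Q^x(U_j\le b_j\mbox{ for }1\le j\le n).
\end{equation}

\noindent{\bf The case $\ell=\infty$.}
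Take $b_n=c\Lambda^n$ with $c>0$. Then (\ref{pmass}) tends to $0$, so
$\oW'_\infty=0$ almost surely. On the event $\{\sup_n\|W_n\|\le c\}$ no cluster
is ever removed, so $\oW_\infty=0$ there. Letting $c\to\infty$ gives
$\oW_\infty=0$ almost surely. This proves both (a) and (c) in this case.

\medskip\noindent{\bf The case $\ell=0$.}
From now on $b_n=c\Lambda^{n/2}$, with $c>0$ fixed. We first prove the Strong Law
for $W'$.

\begin{lemma}[Noise along a monotone family]\label{monotone}
Let $1\ge F_0\ge F_1\ge\dots\ge0$ be Borel functions and let $p\ge1$ be an
integer. Then, almost surely,
\[
 \sum_{n\ge0}\ \sup_{j\ge0}\big(\la W'_{n+p},F_j\ra-\la W'_n,P^pF_j\ra\big)^+
 <\infty .
\]
\end{lemma}

\noindent{\bf Proof.}
For each $i$, the sequence $(P^iF_j)_{j\ge0}$ is again decreasing with values in
$[0,1]$. By telescoping, it is therefore enough to treat $p=1$. Put
\[
 e_n:=\sup_j\big(\la W'_n,F_j\ra-\la W'_{n-1},PF_j\ra\big)^+ .
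\]
Condition on $\CG_{n-1}$ and write $w:=\|W'_{n-1}\|$. If $w=0$, then $e_n=0$, so
assume $w>0$. Let
\[
 a_j:=\bE[\la W_n',F_j\ra\mid\CG_{n-1}]\in[0,w],\qquad\delta:=\Lambda^{-n/6}.
\]
Group the indices $j$ according to the value of $\lfloor a_j/(\delta w)\rfloor$.
The groups are $\CG_{n-1}$-measurable, and there are at most $2/\delta$ of them.
If $i$ is the least index in the group of $j$, then $F_j\le F_i$ and
$a_i\le a_j+\delta w$. By (\ref{pmean}),
\[
 \la W'_n,F_j\ra-\la W'_{n-1},PF_j\ra\le\la W'_n,F_j\ra-a_j
 \le\la W'_n,F_i\ra-a_i+\delta w .
\]
Bound the maximum over these least indices $i$ by the square root of the sum of
squares, and use (\ref{pvar}). This gives
\[
 \bE[e_n\mid\CG_{n-1}]\le\delta w+\Big(\frac2\delta\,c\Lambda^{-n/2}w\Big)^{1/2}
 =\Lambda^{-n/6}\big(w+\sqrt{2cw}\,\big).
\]
As $\bE w\le\|\nu\|$, we conclude that $\sum_n\bE e_n<\infty$. \qed

\begin{lemma}[Strong Law for the pruned chain]\label{pruned}
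For Borel $0\le g\le1$, we have $\la W_n',g\ra\to\oW'_\infty\la\pi,g\ra$ almost
surely.
\end{lemma}

\noindent{\bf Proof.}
{\it Step 1: the tail functions.} By (\ref{erg}), $P$ is irreducible, and $\pi$
is a maximal irreducibility measure. The existence theorem for small sets
(\cite{MT}, Theorem 5.2.2; \cite{Num}, Chapter 2) then provides an integer
$p\ge1$, a probability measure $\rho$ and a Borel function $\vt:E\to[0,1]$ with
\[
 P^p(x,\cdot)\ge\vt(x)\rho\quad(x\in E),\qquad\la\pi,\vt\ra>0 .
\]
(For the diffusion $\xi$ this holds with $p=1$, because its density is positive
and continuous.) Put $K(x,\cdot):=P^p(x,\cdot)-\vt(x)\rho$ and $F_j:=K^j1$. Then
$1=F_0\ge F_1\ge\dots\ge0$, and
\begin{equation}\label{shift}
 P^pF_j=F_{j+1}+\la\rho,F_j\ra\,\vt .
\end{equation}
Integrating (\ref{shift}) against $\pi$ and summing over $j$, we obtain
\begin{equation}\label{kac}
 \sum_{j\ge0}\la\rho,F_j\ra\le\frac1{\la\pi,\vt\ra}<\infty .
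\end{equation}
The limit $F_\infty:=\lim_jF_j$ therefore satisfies $\la\rho,F_\infty\ra=0$ and
$P^pF_\infty=F_\infty$. It is constant by (\ref{erg}), and hence zero. So
$F_j\downarrow0$ everywhere.

\smallskip
{\it Step 2: almost sure tightness.} Let $M:=\sup_n\|W_n'\|$, which is almost
surely finite. Let $\ve_n$ be the $n$th term of the series in Lemma
\ref{monotone}. By (\ref{shift}), for all $n$ and $j$,
\[
 \la W'_{n+p},F_j\ra\le\la W'_n,F_{j+1}\ra+M\la\rho,F_j\ra+\ve_n .
\]
Applying this $i$ times yields
\[
 \la W'_{n+ip},F_r\ra\le\la W'_n,F_{r+i}\ra+M\sum_{j\ge r}\la\rho,F_j\ra
 +\sum_{j\ge n}\ve_j .
\]
As $i\to\infty$, the first term on the right tends to $0$ by dominated
convergence. Next let $n\to\infty$ in each residue class modulo $p$. We find that
almost surely, for every $r$,
\begin{equation}\label{tight}
 \limsup_{n\to\infty}\la W_n',F_r\ra\le M\sum_{j\ge r}\la\rho,F_j\ra .
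\end{equation}

{\it Step 3: the limit.} For bounded $G$ we have the identities
\[
 P^{rp}G=K^rG+\sum_{i=0}^{r-1}\big\la\rho P^{(r-1-i)p},G\big\ra\,K^i\vt,
 \qquad\sum_{i=0}^{r-1}K^i\vt=1-F_r .
\]
Take $G=P^lg-\la\pi,g\ra$, and put $d_l:=\|\rho P^l-\pi\|_{\rm TV}$, which
decreases to $0$ by (\ref{erg}). We obtain
\[
 P^{rp+l}g\le\la\pi,g\ra+F_r+d_l .
\]
Apply Lemma \ref{monotone} to the constant family $g$, with $rp+l$ in place of
$p$, and then use (\ref{tight}). Almost surely, for all $r,l\ge1$,
\begin{align*}
 \limsup_{n\to\infty}\la W_n',g\ra
 &\le\limsup_{n\to\infty}\la W_n',P^{rp+l}g\ra\\
 &\le\oW'_\infty\la\pi,g\ra+M\sum_{j\ge r}\la\rho,F_j\ra+Md_l .
\end{align*}
By (\ref{kac}), the last two terms vanish as $r,l\to\infty$. The same bound for
$1-g$ gives the matching lower bound, since $\|W_n'\|\to\oW'_\infty$. \qed

We now remove the pruning. Since $\ell=0$,
\[
 \ve(c):=\int\nu(\dd x)\,\mathbb Q^x(U_n>c\Lambda^{n/2}\mbox{ for some }n)
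 \longrightarrow0\qquad(c\to\infty).
\]
By (\ref{pmass}), $\bE\|W_n''\|\le\ve(c)$ for all $n$. For $0\le g\le1$, Lemma
\ref{pruned} gives
\[
 \limsup_{n\to\infty}\big|\la W_n,g\ra-\oW_\infty\la\pi,g\ra\big|
 \le\sup_n\|W_n''\| .
\]
By Doob's maximal inequality, the right side exceeds a given $y>0$ with
probability at most $\ve(c)/y$. The law of the left side does not depend on $c$,
so the left side is zero almost surely. Part (a) follows by linearity.

Finally, (\ref{pmean}) and (\ref{pvar}) give
$\bE\|W_n'\|^2\le\bE\|W'_{n-1}\|^2+c\Lambda^{-n/2}\|\nu\|$. Thus $\|W_n'\|$ is
bounded in $L^2$, and
\[
 \|\nu\|\ge\bE\oW_\infty\ge\bE\oW'_\infty=\lim_n\bE\|W_n'\|\ge\|\nu\|-\ve(c).
\]
Letting $c\to\infty$ completes the proof of (c). \qed

\subsection{Proof of Theorem \ref{SLLN}}

Fix a rational $\delta>0$. By (\ref{LK}), $(X_{n\delta})_{n\ge0}$ has the law of
a branching chain of Poisson type, with $h=\phi_c$,
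$\Lambda=e^{\lambda_c\delta}$ and $P=P_\delta$. Condition (\ref{erg}) follows
from (\ref{doob}). For $0\le g\in C_c^\infty(D)$, Theorem \ref{chain}(a) shows
that, almost surely,
\[
 G_j:=\inf_{n\ge j}\la W_{n\delta},g\ra\ \uparrow\ \oW_\infty\la\pi,g\ra
 \qquad(j\to\infty).
\]

Let $t\ge j\delta$ be rational, and let $t'$ be the least multiple of $\delta$
with $t'\ge t$. Dynkin's formula gives $\|P_sg-g\|_\infty\le s\|L_0g\|_\infty$.
Hence, by (\ref{mean}),
\[
 \bE^\mu[G_j\mid\CF_t]\le\la W_t,P_{t'-t}g\ra
 \le\la W_t,g\ra+\delta\|L_0g\|_\infty\oW_t .
\]
The variable $G_j$ is integrable, so the left side converges almost surely to
$G_j$ as $t\to\infty$ through the rationals. Let $t\to\infty$, then
$j\to\infty$, and then $\delta\to0$. Since $t\mapsto\la W_t,g\ra$ is
right-continuous, the restriction to rational $t$ can be dropped, and
\begin{equation}\label{lower}
 \liminf_{t\to\infty}\la W_t,g\ra\ge\oW_\infty\la\pi,g\ra
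 \qquad\mbox{almost surely.}
\end{equation}

Choose a countable base of open sets that is closed under finite unions, and
approximate the indicator of each member from below by functions $g$ as above.
Then (\ref{lower}) shows that, almost surely,
$\liminf_tW_t(O)\ge\oW_\infty\pi(O)$ for all open $O\subseteq D$.

Right-continuity also gives $\la W_t,g\ra\le\sup\{\oW_s:s>t,\ s\mbox{ rational}\}$
for all $t$ and all $g\in C_c^+(D)$ with $g\le1$. Letting $g\uparrow1$, we get
$\limsup_t\|W_t\|\le\oW_\infty$. The portmanteau theorem now yields the weak
convergence, and (\ref{scaled}) follows because $\pi$ has a density. Finally, by
(\ref{doob}),
\[
 e^{-\lambda_ct}\bE^\mu\la X_t,f\ra=\la\phi_c\mu,P_t(f/\phi_c)\ra
 \longrightarrow\la\mu,\phi_c\ra\int f\tilde\phi_c\,\dd x ,
\]
which gives (\ref{LLN}). \qed

\begin{remark}[Particle systems]\rm
Apart from Theorem \ref{chain}, this argument uses only (\ref{doob}),
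(\ref{mean}) and the right-continuity of $t\mapsto X_t$ in the vague topology.
Theorem \ref{SLLN} therefore also holds for every branching particle diffusion
with vaguely right-continuous paths and mean semigroup $\{\CS_t\}$. The
conditions on spread and mixing in \cite{EHK} are not needed for it.
\end{remark}

\subsection{Proof of Theorem \ref{dich}}

By Theorem \ref{chain}, applied to $(X_n)_{n\ge0}$, one of the following holds:
\begin{equation}\label{alt}
 \bE^\mu\oW_\infty=\la\mu,\phi_c\ra\ \mbox{ for all }\mu,\qquad\mbox{or}\qquad
 \bP^\mu(\oW_\infty=0)=1\ \mbox{ for all }\mu .
\end{equation}
We show that the first alternative holds if $\mathbb P^x(I<\infty)>0$ for some
$x$, and that it implies $\mathbb P^x(I<\infty)=1$ for all $x$. We shall use that
\[
 k(x,z)=\alpha(x)z+\int\Pi(x,\dd y)\int_0^y(1-e^{-zv})\,\dd v
\]
is locally bounded, and non-decreasing and concave in $z$.

\medskip\noindent{\bf Sufficiency.}
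For $0\le s\le t\le\infty$ with $s$ finite, put
\[
 u_t(x,s):=-\frac1{H(x,s)}\log\bE^{\delta_x}
 \exp\big(-e^{-\lambda_cs}\,\oW_{t-s}\big).
\]
Jensen's inequality gives $0\le u_t\le1$, and bounded convergence gives
$u_t\to u_\infty$ pointwise. For $t<\infty$ we have
$H(\cdot,s)u_t(\cdot,s)=V_{t-s}[H(\cdot,t)]$. Abbreviate
\[
 y_s^t:=u_t(\xi_s,s),\qquad\kappa_s^t:=k\big(\xi_s,H(\xi_s,s)y_s^t\big).
\]
Dividing (\ref{mild}) by $H$ and using the Markov property of $\xi$, we get
\begin{equation}\label{backward}
 y_s^t=1-\mathbb E^x\Big[\int_s^t\kappa_v^ty_v^t\,\dd v\ \Big|\ \xi_r,\ r\le s\Big],
 \qquad s\le t<\infty .
\end{equation}
Let $A_s:=\int_0^s\kappa_v^t\,\dd v$, which is finite. Multiply (\ref{backward})
by $\kappa_s^te^{-A_s}$, integrate over $[0,t]$ and take expectations. By
Fubini's theorem,
\[
 \mathbb E^x\!\int_0^t\kappa_s^ty_s^te^{-A_s}\dd s
 =\mathbb E^x[1-e^{-A_t}]-\mathbb E^x\!\int_0^t\kappa_v^ty_v^t(1-e^{-A_v})\,\dd v .
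\]
Together with (\ref{backward}) at $s=0$, this is the Feynman--Kac formula
$u_t(x,0)=\mathbb E^xe^{-A_t}$. Since $A_t\le I$, it follows that
\begin{equation}\label{laplace}
 \bE^\mu e^{-\oW_\infty}\le e^{-\la\mu,\phi_cq\ra},\qquad
 \mbox{where }q(x):=\mathbb E^xe^{-I}.
\end{equation}
If $\mathbb P^x(I<\infty)>0$ for some $x$, then $q(x)>0$. Taking $\mu=\delta_x$
in (\ref{laplace}) excludes the second alternative in (\ref{alt}).

\medskip\noindent{\bf Necessity.}
Assume the first alternative in (\ref{alt}). Then
\[
 u_\infty(x,s)\ \uparrow\ \bE^{\delta_x}\oW_\infty/\phi_c(x)=1\qquad(s\to\infty).
\]
For each $s_0$, (\ref{doob}) gives
$\liminf_s\mathbb E^xy_s^\infty\ge\la\pi,u_\infty(\cdot,s_0)\ra$. Hence
$\mathbb E^xy_s^\infty\to1$.

Let $t\to\infty$ in (\ref{backward}). We see that $y^\infty$ is a $[0,1]$-valued
submartingale and, by Fatou's lemma, that
\begin{equation}\label{fatou}
 \mathbb E^x\int_0^\infty\kappa_s^\infty y_s^\infty\,\dd s\le1 .
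\end{equation}
Along the rationals, $y_s^\infty\to1$ almost surely. At each time outside a
countable set, a bounded submartingale agrees almost surely with its right limit
along the rationals. By Fubini's theorem, almost surely $y_s^\infty\ge1/2$ for
Lebesgue-a.e.\ sufficiently large $s$. For such $s$, monotonicity and concavity
of $k$ give
\[
 \kappa_s^\infty y_s^\infty\ge\tfrac14\,k\big(\xi_s,H(\xi_s,s)\big).
\]
The integrand of $I$ is locally bounded in $s$, so (\ref{fatou}) implies
$I<\infty$ almost surely. This proves the dichotomy.

\medskip\noindent{\bf The remaining claims in (i).}
Since $\bE^\mu\oW_\infty=\oW_0$, the martingale $\oW$ is uniformly integrable.
The $L^1$ convergence follows from
$|e^{-\lambda_ct}\la X_t,f\ra|\le\|f/\phi_c\|_\infty\oW_t$.

In case (i), $q$ is positive everywhere. It is also bounded away from zero on
compact sets. To see this, let $O\subset\subset D$ be a smooth domain with exit
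time $\tau_O$, and let $c_O:=\sup_{x\in O}k(x,\phi_c(x))$. Monotonicity of $k$
and the Markov property give
\[
 q(x)\ge e^{-c_O}\,\mathbb E^x[q(\xi_1);\tau_O>1].
\]
The right side is positive and lower semicontinuous on $O$, because the killed
transition density is positive and continuous.

By the Markov property of $X$ and (\ref{laplace}),
\[
 \bP^\mu(\oW_\infty=0\mid\CF_t)\le e^{-\la X_t,\phi_cq\ra}.
\]
Almost surely on $\{\oW_\infty=0\}$, the left side tends to $1$ along the
rationals. On this event $\la X_t,f\ra\to0$ for all $f\in C_c^+(D)$, first along
the rationals and then, by right-continuity, along the reals. \qed

\appendix
\section{The behavior without product-criticality}

This appendix proves Theorem \ref{generic}. We will place a large trap far to the
right, which the process is very unlikely to reach by a certain time $T$. At a
much later time, mass that did reach the trap by time $T$ nevertheless accounts
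for nearly all of the expected local mass.

\medskip\noindent{\bf Time changes.}
Let $B$ be a standard Brownian motion started at $0$. The motion in (\ref{Lm})
can be realized as $\xi_t^m=B(\theta_t^m)$, where $\theta^m$ is the inverse of
$s\mapsto\int_0^sm(B_v)\,\dd v$. We write $P_t^m$ for its semigroup. Two facts
follow from this representation.
\begin{itemize}
\item[(T1)] If $m_n\to m$ in $\mathcal E$, then $\xi_t^{m_n}\to\xi_t^m$ almost
surely. The same holds with convergent starting points, so $P_t^mg(x)$ is jointly
continuous in $(m,x)$ for bounded continuous $g$.
\item[(T2)] Let $\omega\ge0$ be smooth, and suppose that $\{\omega>0\}$ consists
of one or two open half-lines at positive distance from $0$. Let $\sigma$ be the
time at which $B$ hits the closure of this set. Then
$\theta_t^{m+v\omega}\to\theta_t^m\wedge\sigma$ almost surely as $v\to\infty$.
\end{itemize}
For (T2), note that almost surely $\int_0^s\omega(B_r)\,\dd r$ vanishes for
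$s\le\sigma$ and is positive for all $s>\sigma$.

\medskip\noindent{\bf Times at which the ratio is close to $\oW_\infty$.}
The variance formula
$\mathrm{Var}\la X_t,g\ra=2\int_0^t\CS_s[(\CS_{t-s}g)^2](0)\,\dd s$, with
$\CS_s=e^sP_s^m$, gives
\[
 \Theta(m,t):=\bE(R_t-\oW_t)^2
 =2\int_0^te^{-s}P_s^m\Big[\Big(\frac{P^m_{t-s}f}{P^m_tf(0)}-1\Big)^2\Big](0)\,\dd s .
\]
By (T1), the set
\[
 \mathcal U_n:=\{m:\ \Theta(m,t)<1/n\mbox{ for some }t\ge n\}
\]
is open. If $m$ is integrable, then $\Theta(m,t)\to0$ by (\ref{doob}) and
dominated convergence. The integrable functions are dense in $\mathcal E$, so
$\mathcal U_n$ is dense.

\medskip\noindent{\bf Times at which the ratio is close to $0$.}
Let $\chi:\R\to[0,1]$ be continuous, and let $T>0$ and $t\ge T+1$. By the
branching property, $X_t$ is the sum of the descendants of $\chi X_T$ and those
of $(1-\chi)X_T$. The total mass has log-Laplace equation $u'=u-u^2$. An initial
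mass $z$ therefore survives for one unit of time with probability
$1-\exp(-z/(1-e^{-1}))\le2z$. Use this bound for the first part and the moment
formula for the second. We get
\begin{equation}\label{Psi}
 \bE[R_t\wedge1]\le\Psi(m;\chi,T,t):=2e^T\,\mathbb E\chi(\xi_T^m)
 +\frac{\mathbb E[(1-\chi)(\xi_T^m)f(\xi_t^m)]}{\mathbb Ef(\xi_t^m)} .
\end{equation}
By (T1), the set
\[
 \mathcal V_n:=\{m:\ \Psi(m;\chi,T,t)<1/n\mbox{ for some }\chi,\ T\mbox{ and }
 t\ge n\vee(T+1)\}
\]
is open.

\begin{lemma}[Building a trap]\label{trap}
The set $\mathcal V_n$ is dense in $\mathcal E$.
\end{lemma}

\noindent{\bf Proof.}
Fix $m_0\in\mathcal E$ and any $l>0$ with $\mathrm{supp}f\subset(-l,l)$. It is
enough to find an element of $\mathcal V_n$ that equals $m_0$ on $[-l,l]$. Put
$\ve:=1/(3n)$.

\smallskip
{\it Step 1: the parameters.} Choose $m_1\in\mathcal E$, equal to $m_0$ on
$[-l,l]$, with
\[
 C:=2\int_{-l}^\infty(y+l)\,m_1(y)\,\dd y<\infty .
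\]
Put $T:=C/\ve$, and choose $r>l+1$ so large that
\begin{equation}\label{far}
 2e^T\frac l{r-1+l}<\ve .
\end{equation}
Let $\chi$ vanish on $(-\infty,r-1]$ and equal $1$ on $[r,\infty)$.

Let $\tau$ be the exit time of $\xi^{m_1}$ from $(-l,r)$, and let
$w_0(y):=(y+l)/l$. As $w_0$ is harmonic and non-negative on $[-l,r]$, the
function $s\mapsto\mathbb E[w_0(\xi_s^{m_1});s<\tau]$ is non-increasing. The
Brownian Green's function of $(-l,r)$ satisfies $G(0,y)\le2l$. Hence
\begin{equation}\label{fast}
 \mathbb E[w_0(\xi_T^{m_1});T<\tau]
 \le\frac1T\int_{-l}^rG(0,y)w_0(y)m_1(y)\,\dd y\le\frac CT=\ve .
\end{equation}

{\it Step 2: the trap.} Let $\Delta:=(-l,r+1)$ and $m_2:=m_1+v\omega$, where
$\omega\ge0$ is smooth and $\{\omega>0\}=(r,\infty)$. Let $P_t^\Delta$ be the
semigroup of $\xi^{m_2}$ killed on leaving $\Delta$. Let $\gamma>0$ and $w>0$ be
its principal eigenvalue and eigenfunction:
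\[
 w''=-2\gamma m_2w,\qquad w(-l)=w(r+1)=0,\qquad w(0)=1 .
\]
By the Sturm--Liouville expansion, $e^{\gamma t}P_t^\Delta f$ converges uniformly
to a positive multiple of $w$ as $t\to\infty$. Therefore
\begin{equation}\label{bridge}
 \lim_{t\to\infty}
 \frac{P_T^\Delta\big[(1-\chi)P^\Delta_{t-T}f\big](0)}{P_t^\Delta f(0)}
 =e^{\gamma T}P_T^\Delta[(1-\chi)w](0).
\end{equation}

Now let $v\to\infty$. The Rayleigh quotient of a fixed test function supported in
$(r,r+1)$ shows that $\gamma\to0$. Since $w$ is concave and non-negative with
$w(0)=1$, it is bounded uniformly in $v$. On $[-l,r]$ we have $m_2=m_1$, so
$w''\to0$ and $w\to w_0$ uniformly there.

The functions $(1-\chi)w$ and $(1-\chi)w_0$ vanish at $-l$ and on $[r,r+1]$, so
killing may be replaced by stopping. By (T2), the right side of (\ref{bridge})
converges to
\[
 \mathbb E\big[((1-\chi)w_0)(\xi^{m_1}_{T\wedge\tau})\big]
 \le\mathbb E[w_0(\xi_T^{m_1});T<\tau]\le\ve ,
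\]
where we used (\ref{fast}). We may thus fix $v$, and then $t\ge n\vee(T+1)$, so
that the quotient in (\ref{bridge}) is less than $2\ve$.

\smallskip
{\it Step 3: the boundary.} Let $m_3:=m_2+v'\omega'$, where $\omega'\ge0$ is
smooth and positive exactly outside $\overline\Delta$. By (T2), as $v'\to\infty$,
the process $\xi^{m_3}$ converges to $\xi^{m_2}$ stopped on leaving $\Delta$.

Since $f$ vanishes on $\partial\Delta$, the second term of $\Psi(m_3;\chi,T,t)$
converges to the quotient in (\ref{bridge}). The limit of the first term is at
most $2e^T$ times the probability that $B$ hits $r-1$ before $-l$. This is less
than $\ve$ by (\ref{far}). So $\Psi(m_3;\chi,T,t)<3\ve=1/n$ for large $v'$, and
$m_3=m_0$ on $[-l,l]$. \qed

\noindent{\bf Proof of Theorem \ref{generic}.}
By Baire's theorem, $\bigcap_n(\mathcal U_n\cap\mathcal V_n)$ is a dense
$G_\delta$ set. For $m$ in this set, (\ref{Psi}) and the definition of $\Theta$
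give $t_n,t_n'\ge n$ with
\[
 \bE[R_{t_n}\wedge1]<1/n,\qquad\bE(R_{t_n'}-\oW_{t_n'})^2<1/n .
\]
Since $\oW_t\to\oW_\infty$ in $L^2$ and $\bE\oW_\infty=1$, the theorem follows.
\qed

\end{document}
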